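# Stationary Determinantal Processes: The Threshold for Finitary Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons and Steif showed that every stationary determinantal process on $\mathbb Z^d$ is a Bernoulli shift. We determine when such a process is a *finitary* factor of an i.i.d. process, up to arbitrarily small rearrangements of its symbol $f$. The criterion compares the density of the process with an index that measures how much of the torus carries an integrable $\log f$. In particular, integrability of $\log f(1-f)$ suffices in every dimension, and no weaker condition on the distribution of $f$ does. Independent thinning can cause a transition from non-finitary to finitary behavior at an explicit critical point. We also show that phase uniqueness is equivalent to almost sure quasi-locality.

## §1. Introduction

A measurable function $f:\mathbb T^d\to[0,1]$, called the **symbol**, defines a stationary random set $\eta\subseteq\mathbb Z^d$ by
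$$\mathbf P^f[A\subseteq\eta]=\det[\widehat f(y-x)]_{x,y\in A}\qquad(A\text{ finite}).$$
We identify sets with their indicators. The density of $\eta$ is $\int f$, the integral being with respect to Lebesgue measure $\lambda$. Lyons and Steif (2003, Theorem 3.1) proved that every $\mathbf P^f$ is a Bernoulli shift. Their proof passes to a $\bar d$-limit, so it does not say whether the state of a site can be computed from finitely many independent inputs.

Write $B_r:=[-r,r]^d\cap\mathbb Z^d$. A process $Y$ is a **finitary factor** of $\xi$ if it is a translation-equivariant function of $\xi$ and $Y_0$ is determined by $\xi|_{B_R}$ for an a.s. finite stopping radius $R$. We call $\mathbf P^f$ **finitary** if it is the law of a finitary factor of an i.i.d. process. By Meyerovitch and Spinka (2022, Theorem 1.1), that i.i.d. process can then be taken finite-valued, with entropy arbitrarily close to that of $\mathbf P^f$.

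The closest published results concern trigonometric polynomials $f$, for which $\mathbf P^f$ is finitely dependent. Such processes are finitary by Smorodinsky (1992) for $d=1$, as Lyons and Steif observed, and by Spinka (2020) for all $d$. In another direction, Lyons and Thom (2016) extended the Bernoulli theorem to amenable groups, and OpenAI (2026) showed that invariant determinantal processes on any countable group are factors of i.i.d. processes. These two theorems do not assert that the coding is finitary.

For a finite nonempty family $\mathcal O$ of open subsets of $\mathbb T^d$, put
$$J(f,\mathcal O):=\int_0^\infty\min_{O\in\mathcal O}\lambda\big(O\cap\{f<e^{-s}\}\big)\,ds .$$
For a single set $O$, this is $\int_O\log(1/f)$. Define the **Szegő index**
$$\sigma(f):=\sup\Big\{\min_{O\in\mathcal O}\lambda(O):\ J(f,\mathcal O)<\infty\Big\}.$$
Thus $\sigma(f)$ is at least the measure of the set of points near which $\log f$ is integrable. Our main theorem says that $\mathbf P^f$ is finitary whenever
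$$\int f\le\sigma(f)\qquad\text{and}\qquad\int(1-f)\le\sigma(1-f).\tag{1.1}$$

**Example 1.1.** If $\log f(1-f)$ is integrable, then both indices equal 1. No regularity is needed: $f$ may have essential infimum 0 and essential supremum 1 on every open set. This covers every process with phase uniqueness and, for $d=1$, every strong $K$ process.

**Example 1.2.** If $f$ is continuous a.e., then $\sigma(f)\ge\lambda\{f>0\}$, and likewise for $1-f$. Hence (1.1) holds. For the discrete sine process, both inequalities are equalities.

**Example 1.3.** If $f=1/2$ on an open set of measure $2/3$, then (1.1) holds whatever $f$ does elsewhere.

**Example 1.4.** Let $I\subset\mathbb T$ be an arc and let $F$ be a closed nowhere dense set of positive measure, disjoint from $I$. Retaining each point of $\mathbf P^{\mathbf 1_{I\cup F}}$ with probability $p\in(0,1)$ gives the symbol $p\mathbf 1_{I\cup F}$. We shall see that the thinned process is finitary iff $p\le\lambda(I)/\lambda(I\cup F)$.

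Divide $\mathbb T^d$ into $q^d$ cubes of side $1/q$. A **$q$-rearrangement** of $f$ is a function with the same distribution as $f$ on each cube. We prove the following.

- Condition (1.1) implies that $\mathbf P^f$ is finitary (Theorem 5.1).
- If (1.1) fails, then for every $q$, some $q$-rearrangement of $f$ gives a non-finitary process. For each fixed $q$, we find a necessary and sufficient condition for all $q$-rearrangements to give finitary processes (Theorem 6.1).
- If $0<\int f<1$, then all symbols equidistributed with $f$ give finitary processes iff $\log f(1-f)$ is integrable (Corollary 6.2).
- Phase uniqueness is equivalent to almost sure quasi-locality (Theorem 7.1). This answers the almost sure part of Question 9.8 of Lyons and Steif.

Rearrangements cannot be omitted from the second item. When (1.1) fails, the answer can depend on additive relations among the singularities of $f$ (Example 6.5). We do not classify those symbols individually, and we do not obtain a finitary isomorphism.

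Our coding reveals $\eta$ through noisy observations of increasing strength. This is a form of stochastic localization (Eldan 2013), which Nam, Sly, and Zhang (2022) used to construct factors of i.i.d. processes. Noisy observations never give certainty, however. We arrange that the chance of a site ever reversing its verdict is small *uniformly over what happens elsewhere*. The site can then certify its value by inspecting its own future randomness.

Section 2 contains the operator estimates. Section 3 shows that noisy observations can be sampled finitarily, and Section 4 supplies the interpolating sequences behind the uniform bound. The results above are proved in Sections 5–7, and Section 8 lists open questions.

## §2. Background

For $u\in\ell^2=\ell^2(\mathbb Z^d)$, write $\check u(t):=\sum_xu(x)e^{2\pi ix\cdot t}$. The kernel of $\mathbf P^f$ is the operator $K$ that multiplies $\check u$ by $f$. The complement of $\eta$ has law $\mathbf P^{1-f}$, and independent thinning with retention probability $p$ gives $\mathbf P^{pf}$. Each $\mathbf P^f$ has a trivial tail $\sigma$-field (Lyons 2003).

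A **field** is a bounded function $h:\mathbb Z^d\to\mathbb R$. Put
$$W:=\operatorname{diag}(e^{h/2})K^{1/2},\qquad M:=I-K+W^*W,\qquad K_h:=WM^{-1}W^*.$$
Since $M\ge e^{-\|h\|_\infty}I$ and $M\ge W^*W$, the operator $K_h$ is a positive contraction. Let $\mathbf P_h$ be its determinantal measure, and let $m_x(h):=K_h(x,x)=\mathbf P_h[\eta_x=1]$. This reweighting is standard; see Bufetov (2012).

**Lemma 2.1.**

(a) *If uniformly bounded fields converge pointwise, then their measures converge weakly. If $h'-h$ has finite support, then $d\mathbf P_{h'}/d\mathbf P_h$ is proportional to $\exp\sum_x(h'_x-h_x)\eta_x$.*

(b) *If $h\le h'$ and $h_x=h'_x$, then $m_x(h)\ge m_x(h')$.*

(c) *If $(h,h')$ is a stationary pair of uniformly bounded random fields, then $\mathbf E|m_0(h)-m_0(h')|\le2\,\mathbf E|h_0-h'_0|$.*

*Proof.* Under bounded pointwise convergence, $W$, $W^*$ and $M^{-1}$ converge strongly. This gives continuity. If $h$ has finite support and $G=\operatorname{diag}(g)$ with $g-1$ finitely supported, then the expectation of $\prod_{x\in\eta}g_x$ under the reweighted measure $\mathbf P^f$ is
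$$\frac{\det\big(M+W^*(G-I)W\big)}{\det M}=\det\big(I+(G-I)K_h\big).$$
This proves (a) for finitely supported fields, and continuity gives the rest.

Along the segment from $h$ to $h'$, the derivative of $K_h$ is $\frac12(VK_h+K_hV)-K_hVK_h$, where $V:=\operatorname{diag}(v)$ and $v:=h'-h$. Hence the derivative of $m_x$ is
$$v_xm_x-\sum_yv_y|K_h(x,y)|^2 .$$
This proves (b). For (c), stationarity gives $\mathbf E\sum_y|v_y||K_h(0,y)|^2=\mathbf E|v_0|\sum_y|K_h(y,0)|^2\le\mathbf E|v_0|$ at every point of the segment. ∎

By (a), replacing $(f,h)$ by $(1-f,-h)$ replaces $\eta$ by its complement.

**Lemma 2.2.** *If $\zeta\in\ell^2$ and $v:=K^{1/2}\zeta$, then*
$$1-m_x(h)\le e^{-h_x}\Big(\sum_ye^{h_y}|\delta_x(y)-v(y)|^2+\big((I-K)\zeta,\zeta\big)\Big).$$

*Proof.* For every $z\in\ell^2$, we have $m_x(h)=(M^{-1}W^*\delta_x,W^*\delta_x)\ge2\operatorname{Re}(z,W^*\delta_x)-(Mz,z)$. Take $z:=e^{-h_x/2}\zeta$ and expand the square. ∎

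**Corollary 2.3.** *Let $x\in A\subseteq\mathbb Z^d$ and $0\le H\le n$. Suppose that a field $g$ satisfies*
$$g_x=n,\qquad g\le n+1\text{ on }A,\qquad g\le H\text{ off }A.\tag{2.1}$$
*If $u\in\ell^2$ agrees with $\delta_x$ on $A$, then*
$$1-m_x(g)\le8e^{H-n/2}\|u\|_2^2+6\int_{\{f<e^{-n/2}\}}|\check u|^2 .$$

*Proof.* Let $\epsilon:=e^{-n}$ and $\check\zeta:=\check u\sqrt f/(f+\epsilon)$. Write $\delta_x-v=(\delta_x-u)+(u-v)$. The first term vanishes on $A$ and has norm at most $\|u\|_2$. The second has transform $\check u\,\epsilon/(f+\epsilon)$. Lemma 2.2 therefore gives
$$1-m_x(g)\le2e^{H-n}\|u\|_2^2+\int|\check u|^2\,\frac{2e\epsilon^2+\epsilon f}{(f+\epsilon)^2}\le2e^{H-n}\|u\|_2^2+6\int\frac{|\check u|^2}{1+e^nf}.$$
Split the last integral according to whether $f<e^{-n/2}$. ∎

We need two more standard tools. If a random closed subspace $X\subseteq\ell^2$ is an equivariant function of a stationary process, its von Neumann dimension is $\dim X:=\mathbf E(P_X\delta_0,\delta_0)$. For a bounded equivariant random operator $R$,
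$$\dim\overline{RX}=\dim X\quad\text{if $R$ is a.s. injective on }X.\tag{2.2}$$
Indeed, the partial isometry $V$ in the polar decomposition of $RP_X$ satisfies $\mathbf E\|V\delta_0\|^2=\mathbf E\|V^*\delta_0\|^2$ by stationarity.

The other tool is Szegő's limit theorem in block form (Tilli 1998). Let $\Phi$ be a bounded measurable Hermitian matrix function on $\mathbb T^d$, and let $T_N$ be its block Toeplitz matrix on $\{1,\dots,N\}^d$. Then for every continuous $\varphi$,
$$N^{-d}\operatorname{tr}\varphi(T_N)\to\int\operatorname{tr}\varphi(\Phi).\tag{2.3}$$

## §3. Noisy Observations

In this section, $f$ is arbitrary. Given an i.i.d. process $\xi$, call an event **finitary** if, up to a null set, it is a countable union of events that each depend on finitely many coordinates of $\xi$. A countably valued factor $Y$ of $\xi$ is finitary iff all the events $\{Y_0=c\}$ are.

A **state** is a triple $(\eta,\xi,h)$ with the following properties:

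- $\eta$ has law $\mathbf P^f$, $\xi$ is i.i.d., and the pair is stationary;
- $h$ is a uniformly bounded integer-valued finitary factor of $\xi$;
- the conditional law of $\eta$ given $\xi$ is $\mathbf P_h$.

Let $a,b$ be uniformly bounded integer-valued finitary factors of $\xi$. Suppose that at each site, either $a_x=h_x=b_x$ or $a_x<h_x<b_x$. In the second case, call $x$ **active**, define $\alpha_x\in(0,1)$ by $\alpha_xe^{a_x}+(1-\alpha_x)e^{b_x}=e^{h_x}$, and put
$$\pi_x(g):=\alpha_x\big(1-m_x(g)+e^{a_x-h_x}m_x(g)\big).$$

**Lemma 3.1.** *On an enlarged probability space, there is a state $(\eta,\xi',h')$ with $h'_x\in\{a_x,b_x\}$ and $\xi'=(\xi,\tau,U)$, where all the $\tau_x,U_x$ are uniform on $[0,1]$ and independent of each other and of $\xi$. For active $x$, it has the following properties.*

(a) *Given $(\eta,\xi)$, the values $h'_x=a_x$ and $h'_x=b_x$ have respective probabilities $\alpha_xe^{(a_x-h_x)\eta_x}$ and $(1-\alpha_x)e^{(b_x-h_x)\eta_x}$.*

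(b) *We have $h'_x=a_x$ iff $U_x\le\pi_x(g)$, where $g$ equals $h'$ on $\{y:\tau_y<\tau_x\}$ and $h$ elsewhere.*

We describe this operation as **splitting** each active site $x$ to $\{a_x,b_x\}$.

*Proof.* Take $\tau$ independent of $(\eta,\xi)$. Given these, choose the $h'_x$ independently as in (a). For a field $c$, let $c[s]$ equal $c$ on $\{y:\tau_y<s\}$ and $h$ elsewhere.

By Bayes' rule and Lemma 2.1(a), observing finitely many of the $h'_y$ replaces $h_y$ by $h'_y$ in the conditional law of $\eta$. Martingale convergence and continuity extend this to any set of sites determined by $\tau$. Thus, given $\xi$, $\tau$ and the $h'_y$ with $\tau_y<\tau_x$, the event $h'_x=a_x$ has probability $p_x:=\pi_x(h'[\tau_x])$.

Using fresh randomness, choose $U_x$ uniformly in $[0,p_x]$ on that event and uniformly in $(p_x,1]$ otherwise. At inactive sites, choose $U_x$ uniformly in $[0,1]$. Then $U_x$ is uniform given $\xi$, $\tau$ and all $(h'_y,U_y)$ with $\tau_y<\tau_x$. Ordering any finite set of sites by $\tau$ shows that $U$ is i.i.d. and independent of $(\xi,\tau)$. Also, $\eta$ has law $\mathbf P_{h'}$ given $(\xi',h')$.

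It remains to show that $h'$ is a finitary factor of $\xi'$. We trap it between two local approximations, as in van den Berg and Steif (1999). Let $N$ bound $|a|$ and $|b|$. Define fields $\underline c^{\,j},\overline c^{\,j}$ with values in $\{a_x,b_x\}$ at $x$, starting from $\underline c^{\,0}:=a$ and $\overline c^{\,0}:=b$. For active $x$, let $\underline g$ equal $\underline c^{\,j}[\tau_x]$ on $x+B_j$ and $-N$ elsewhere. Let $\overline g$ equal $\overline c^{\,j}[\tau_x]$ on $x+B_j$ and $N$ elsewhere. Declare
$$\underline c^{\,j+1}_x=b_x\iff U_x>\pi_x(\overline g),\qquad\overline c^{\,j+1}_x=a_x\iff U_x\le\pi_x(\underline g).$$
By Lemma 2.1(b), $\pi_x$ is increasing in the field off $x$. Induction shows that $\underline c^{\,j}$ increases, $\overline c^{\,j}$ decreases, and $\underline c^{\,j}\le h'\le\overline c^{\,j}$. Each of these fields is a finitary factor of $\xi'$. Denote their limits by $\underline c$ and $\overline c$.

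If $\underline c_0\ne\overline c_0$, then by continuity $U_0$ lies between $\pi_0(\underline c[\tau_0])$ and $\pi_0(\overline c[\tau_0])$. This interval has length at most $\Delta(\tau_0)$, where
$$\Delta(s):=|m_0(\underline c[s])-m_0(\overline c[s])|.$$
By construction, $\underline c[s]$ and $\overline c[s]$ depend only on $\xi$ and $\{(y,\tau_y,U_y):\tau_y<s\}$. So the interval does not depend on $U_0$, and conditioning on $\tau_0=s$ has the same effect on $\Delta(s)$ as conditioning on $\tau_0\ge s$. With $\beta(s):=\mathbf P[\tau_0<s,\ \underline c_0\ne\overline c_0]$, Lemma 2.1(c) gives
$$\beta(s)\le\int_0^s\frac{\mathbf E\Delta(s')}{1-s'}\,ds'\le\int_0^s\frac{4N\beta(s')}{1-s'}\,ds'.$$
By Gronwall's inequality, $\beta=0$ on $[0,1)$. Hence a.s. $\underline c^{\,j}_0=\overline c^{\,j}_0=h'_0$ for some finite $j$. ∎

By (a), splitting preserves $\mathbf E\exp(-(2\eta_x-1)h_x)$. After any number of splittings that start from $h=0$, Markov's inequality therefore gives
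$$\mathbf P\big[(2\eta_x-1)h_x\le-H\big]\le e^{-H}.\tag{3.1}$$

## §4. Interpolation

Corollary 2.3 calls for sequences that agree with $\delta_x$ on $A$ and whose transforms avoid the places where $f$ is small. For open $O\subseteq\mathbb T^d$, let $\ell^1_O$ be the closed translation-invariant space of $u\in\ell^1$ such that $\check u$ vanishes off $O$. We use the classical device of multiplying by a sequence with small spectrum; see Olevskii and Ulanovskii (2016).

**Lemma 4.1.** *Let $\omega$ be a stationary random set with trivial tail and $\mathbf P[0\in\omega]<\lambda(O)$. Then a.s. there is $u\in\ell^1_O$ with $u(0)=1$ and $u=0$ on $\omega\setminus\{0\}$.*

*Proof.* Choose a compact $S\subseteq O$ with $\lambda(S)>\mathbf P[0\in\omega]$. Let $X_s$ consist of the $u\in\ell^2$ whose transforms vanish off the $s$-neighborhood of $S$. Define
$$\kappa(A):=\inf\{s>0:\text{ some }u\in X_s\text{ has }u(0)=1\text{ and }u=0\text{ on }A\setminus\{0\}\}.$$
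This function is Borel: for fixed $s$ and a fixed bound on $\|u\|_2$, the admissible $A$ form a closed set, by weak compactness.

For $y\ne0$, there are arbitrarily small $t$ with $y\cdot t\notin\mathbb Z$. Multiplying $u(x)$ by
$$\frac{e^{2\pi ix\cdot t}-e^{2\pi iy\cdot t}}{1-e^{2\pi iy\cdot t}}$$
preserves $u(0)$, creates a zero at $y$, and maps $X_s$ into $X_{s+|t|}$. Thus $\kappa(A\cup\{y\})=\kappa(A)$. It follows that $\kappa(\omega)$ is tail measurable, and hence a.s. constant.

Suppose that this constant exceeds some $s>0$. Then a.s. every $u\in X_s$ that vanishes on $\omega$ vanishes at 0 and, by stationarity, everywhere. So restriction to $\omega$ is injective on $X_s$. By (2.2), $\lambda(S)\le\dim X_s\le\dim\ell^2(\omega)=\mathbf P[0\in\omega]$, a contradiction.

Therefore $\kappa(\omega)=0$. Take a suitable $u\in X_s$ with $s$ small, and multiply it by the sequence whose transform is the normalized indicator of a small ball about 0. The product lies in $\ell^1_O$ by the Cauchy–Schwarz inequality. ∎

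For $C\ge1$, let $\mathcal I(O,C)$ be the class of sets $A$ such that for every $x\in A$, some $u\in\ell^1_O$ with $\|u\|_1\le C$ agrees with $\delta_x$ on $A$. This class is closed under taking subsets. Put $\mathcal I(\mathcal O,C):=\bigcap_{O\in\mathcal O}\mathcal I(O,C)$.

**Lemma 4.2.** *Let $A\in\mathcal I(O,C)$ and $A\subseteq A'$. Suppose that for each $x\in A'\setminus A$, there is $v_x\in\ell^1_O$ with $\|v_x\|_1\le r$ and $\|v_x|_{A'}-\delta_x\|_1\le1/(2C)$. Then $A'\in\mathcal I(O,2C(1+r))$.*

*Proof.* For $y\in A$, take $u_y$ as in the definition and put $v_y:=u_y-\sum_{x\in A'\setminus A}u_y(x)v_x$. For all $y\in A'$, we then have $\|v_y\|_1\le C(1+r)$ and $\|v_y|_{A'}-\delta_y\|_1\le1/2$. Define $V:\ell^1(A')\to\ell^1_O$ by $V\delta_y:=v_y$, and let $R$ be restriction to $A'$. Since $\|RV-I\|\le1/2$, the operator $V(RV)^{-1}$ is a right inverse of $R$ with norm at most $2C(1+r)$. ∎

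## §5. The Finitary Property

**Theorem 5.1.** *Let $f:\mathbb T^d\to[0,1]$ be measurable. If $\int f\le\sigma(f)$ and $\int(1-f)\le\sigma(1-f)$, then $\mathbf P^f$ is a finitary factor of an i.i.d. process.*

*Proof.* We may assume that $0<\int f<1$. Write $f^+:=f$, $f^-:=1-f$, $\eta^+:=\eta$ and $\eta^-:=\mathbb Z^d\setminus\eta$.

**Parameters.** For $k\ge1$, choose finite families $\mathcal O_k^\pm$ of open sets of measure greater than $(1-2^{-k})\int f^\pm$, with $J(f^\pm,\mathcal O_k^\pm)<\infty$. Replacing two families by the family of pairwise unions preserves finiteness of $J$. We may therefore assume that each member of $\mathcal O^\pm_{k+1}$ contains a member of $\mathcal O^\pm_k$. Then $\mathcal I(\mathcal O_k^\pm,C)\subseteq\mathcal I(\mathcal O_{k+1}^\pm,C)$.

Let $(L_x)$ be i.i.d. uniform on $[0,1]$ and independent of $\eta$. Put $\Lambda_k:=\{x:L_x\le1-2^{-k}\}$.

We choose $r_k$ and $C_k$ recursively, starting from $C_0:=1$. Call $x$ **$(k,\pm)$-good** for a set $A$ if for every $O\in\mathcal O_k^\pm$, there is $u\in\ell^1_O$ with
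$$\|u\|_1\le r_k,\quad u(x)=1,\quad u=0\text{ on }A\cap(x+B_{r_k})\setminus\{x\},\quad\sum_{y\notin x+B_{r_k}}|u(y)|\le\frac1{2C_{k-1}}.$$
This property depends only on $A\cap(x+B_{r_k})$. The set $\eta^\pm\cap\Lambda_k$ is determinantal, so Lemma 4.1 applies to it. Choose $r_k$ so large that, for each sign, 0 is $(k,\pm)$-good for $\eta^\pm\cap\Lambda_k$ with probability at least $1-2^{-k}$. Put $C_k:=2C_{k-1}(1+r_k)$.

Next, choose integers $0=H_0<H_1<\cdots$ with $|B_{r_k}|e^{-H_k}\le2^{-k}$. For $n>H_k$, let $\Psi_k^\pm(n)$ be the supremum of $1-m_x(g)$, computed for the symbol $f^\pm$, over all $A\in\mathcal I(\mathcal O_k^\pm,C_k)$, all $x\in A$, and all $g$ satisfying (2.1) with $H=H_k$. By Corollary 2.3,
$$\Psi_k^\pm(n)\le8C_k^2e^{H_k-n/2}+6C_k^2\min_{O\in\mathcal O_k^\pm}\lambda\big(O\cap\{f^\pm<e^{-n/2}\}\big).$$
Since $J(f^\pm,\mathcal O_k^\pm)<\infty$, it follows that
$$\sum_n\Psi_k^\pm(n)<\infty.\tag{5.1}$$
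This is our only use of the finiteness of $J$. Put $p_k(n):=e^{-n}+\Psi_k^+(n)+\Psi_k^-(n)$. Choose integers $n_1<n_2<\cdots$ with $n_k>H_k$ and $\sum_{n\ge n_k}p_k(n)\le2^{-k}$.

**The construction.** Start from the state $(\eta,L,0)$ and apply Lemma 3.1 in rounds $k=1,2,\dots$. At the start of round $k$, each site will be either **free**, with $|h_x|\le H_{k-1}$, or **pinned**, with $h_x=\pm n_k$. The set $A^\pm$ of sites pinned with sign $\pm$ will satisfy
$$A^\pm\subseteq\Lambda_k,\qquad A^\pm\in\mathcal I(\mathcal O_k^\pm,C_{k-1}).\tag{5.2}$$
Round $k$ has three steps.

1. Split every free site to $\{-H_k,H_k\}$. These sites remain free. Put $\omega^\pm:=\{x\in\Lambda_k:\pm h_x>0\}$.
2. Split each free $x\in\omega^\pm$ that is $(k,\pm)$-good for $\omega^\pm$ to $\{0,\pm n_k\}$. The sites that reach $\pm n_k$ become pinned.
3. For $n=n_k,\dots,n_{k+1}-1$ in turn, split every pinned site from $\pm n$ to $\{0,\pm(n+1)\}$. The sites that fall to 0 become free.

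The old set $A^\pm$ and the sites of that sign selected in Step 2 all lie in $\omega^\pm$. By Lemma 4.2, their union belongs to $\mathcal I(\mathcal O_k^\pm,C_k)$. So does the pinned set at every moment of Step 3, being a subset of that union. In particular, (5.2) holds at the start of the next round.

Let $\xi_x$ consist of $L_x$ and the variables $(\tau_x,U_x)$ from all the splittings. Then $\xi$ is i.i.d., the pair $(\eta,\xi)$ is stationary, and every field in the construction is a finitary factor of $\xi$.

**Certificates.** Consider the splitting at level $n$ in Step 3 of round $k$. For $x\in A^+$, the field $g$ of Lemma 3.1(b) satisfies (2.1) with $A=A^+$ and $H=H_k$. Hence
$$\pi_x(g)\le1-m_x(g)+e^{-n}\le p_k(n).$$
By symmetry, $1-\pi_x(g)\le p_k(n)$ for $x\in A^-$. Thus a pinned site stays pinned whenever its own variable satisfies
$$p_k(n)<U_x<1-p_k(n).\tag{5.3}$$

Let $G_k$ be the event that the corresponding inequality (5.3) holds at site 0 in every splitting of Step 3 in round $k$ and in all later rounds. This event depends only on $\xi_0$, and $\mathbf P(G_k)\ge1-4\cdot2^{-k}$. Let $E_k^\pm$ be the finitary event that 0 is pinned with sign $\pm$ after Step 2 of round $k$. On $E_k^\pm\cap G_k$, the field at 0 tends to $\pm\infty$. By (3.1), it follows that $0\in\eta^\pm$ a.s. on this event.

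The event $E_k^+\cup E_k^-$ can fail only in the following ways:

- $0\notin\Lambda_k$, which has probability $2^{-k}$;
- after Step 1, the sign of $h_x$ differs from $2\eta_x-1$ for some $x\in B_{r_k}$, which has probability at most $2^{-k}$ by (3.1);
- for one of the signs, 0 is not $(k,\pm)$-good for $\eta^\pm\cap\Lambda_k$, which has probability at most $2\cdot2^{-k}$;
- site 0 has the correct sign but falls to 0 in Step 2, which has probability at most $e^{-H_k}$ by Lemma 3.1(a).

Therefore $\mathbf P\big((E_k^+\cup E_k^-)\cap G_k\big)\to1$. Up to null sets,
$$\{0\in\eta^\pm\}=\bigcup_k(E_k^\pm\cap G_k).$$
Both events are finitary, which proves the theorem. ∎

## §6. Sharpness

Let $\mathcal O_q(f)$ be the family of all unions of $\lceil q^d\int f\rceil$ of the $q^d$ open cubes of side $1/q$.

**Theorem 6.1.** *Suppose that $0<\int f<1$, and let $q\ge1$. Then $\mathbf P^{\tilde f}$ is finitary for every $q$-rearrangement $\tilde f$ of $f$ iff*
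$$J\big(f,\mathcal O_q(f)\big)<\infty\qquad\text{and}\qquad J\big(1-f,\mathcal O_q(1-f)\big)<\infty.\tag{6.1}$$
*In particular, if (1.1) fails, then for every $q$, some $q$-rearrangement of $f$ gives a non-finitary process.*

Every $f$ also has a $q$-rearrangement that gives a finitary process: make it monotone in one coordinate on each cube and use Example 1.2. The case $q=1$ of the theorem reads as follows.

**Corollary 6.2.** *Suppose that $0<\int f<1$. All symbols equidistributed with $f$ give finitary processes iff $\log f(1-f)$ is integrable.*

For $d=1$, this is exactly the condition for the strong $K$ property (Lyons and Steif 2003, Corollary 8.4).

The usual obstruction to finitary coding is a failure of concentration (Marton and Shields 1994). It is unavailable here, since determinantal measures have Gaussian concentration (Pemantle and Peres 2014). We use periodic patterns instead. Bownik and Speegle (2006) found a related arithmetic obstruction for Riesz sequences of exponentials.

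Let $\Gamma_q:=(q^{-1}\mathbb Z/\mathbb Z)^d$. Let $f^{[q,k]}(t)$ be the $k$th largest of the numbers $f(t+\gamma)$, $\gamma\in\Gamma_q$.

**Proposition 6.3.** *If $\mathbf P^f$ is finitary and $0<\theta<\int f$, then $\log f^{[q,\lceil\theta q^d\rceil]}$ is integrable for all large $q$.*

*Proof.* Given a finitary coding from $\xi$, there are $r$ and an event $E$ depending only on $\xi|_{B_r}$ such that $\mathbf P(E)>\theta$ and $\eta_0=1$ a.s. on $E$. Let $\omega\subseteq\eta$ be the set of sites at which the translate of $E$ occurs. Put $k:=\lceil\theta q^d\rceil$ and $Q:=\{r,\dots,q-1-r\}^d$.

For large $q$, we have $\mathbf E|\omega\cap Q|\ge\theta q^d$. So some $A\subseteq Q$ of size $k$ has $c:=\mathbf P[A\subseteq\omega]>0$. The translates of this event by $q\mathbb Z^d$ are independent, whence
$$\mathbf P^f\big[A+q\{1,\dots,N\}^d\subseteq\eta\big]\ge c^{N^d}.$$

The left side is a block Toeplitz determinant. Its symbol at $qt$ is unitarily equivalent to the compression of $\operatorname{diag}(f(t+\gamma))_{\gamma\in\Gamma_q}$ to the span of the $k$ characters $\gamma\mapsto e^{2\pi ix\cdot\gamma}$, $x\in A$. Its eigenvalues lie in $[0,1]$, and the least is at most $f^{[q,k]}(t)$ by the min-max principle. Applying (2.3) to $\log(\epsilon+\cdot)$ gives
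$$\log c\le(k-1)\log(1+\epsilon)+\int\log\big(\epsilon+f^{[q,k]}\big).$$
Let $\epsilon\downarrow0$. ∎

*Proof of Theorem 6.1.* Condition (6.1) is invariant under $q$-rearrangement and implies (1.1). So it is sufficient, by Theorem 5.1.

For the converse, we may assume by symmetry that $J(f,\mathcal O_q(f))=\infty$. Put $k:=\lceil q^d\int f\rceil$ and choose $\theta$ with $(k-1)/q^d<\theta<\int f$. For each cube $Q$, let $\varphi_Q:(0,1)\to[0,1]$ be increasing, with the same distribution as $f$ under normalized measure on $Q$. Let $\varphi(z)$ be the $k$th largest of the numbers $\varphi_Q(z)$.

Let $a(s)$ be the $k$th smallest of the numbers $q^d\lambda(Q\cap\{f<e^{-s}\})$. The integrand in $J(f,\mathcal O_q(f))$ is at most $a(s)$. If $z<a(s)$, then at least $q^d-k+1$ of the $\varphi_Q(z)$ are less than $e^{-s}$, so $\varphi(z)<e^{-s}$. Therefore
$$\int_0^1\log(1/\varphi)\ge\int_0^\infty a(s)\,ds=\infty.$$

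We now align the small values of $f$ along infinitely many subgroups. For $i\ge1$, put
$$q_i:=2^iq,\qquad V_i:=\{t:q_it_1\bmod1<4^{-i}\},\qquad D_i:=V_i\setminus\bigcup_{j>i}V_j .$$
Let $D_0$ be the rest of the torus and $q_0:=q$. The sets $D_i$ are disjoint and have positive measure, and $D_i$ is $\Gamma_{q_i}$-invariant. Since $D_i/\Gamma_{q_i}$ is non-atomic, there is $\chi:\mathbb T^d\to(0,1)$ whose restriction to each $D_i$ is $\Gamma_{q_i}$-invariant and uniformly distributed. Being $\Gamma_q$-invariant, $\chi$ is also uniformly distributed on each cube. Hence setting $\tilde f:=\varphi_Q\circ\chi$ on each $Q$ defines a $q$-rearrangement of $f$.

For a.e. $t\in D_i$, the values of $\tilde f$ on $t+\Gamma_{q_i}$ are the numbers $\varphi_Q(\chi(t))$, each repeated $2^{id}$ times. Since $\lceil\theta q_i^d\rceil>(k-1)2^{id}$, we have
$$\tilde f^{[q_i,\lceil\theta q_i^d\rceil]}\le\varphi\circ\chi\quad\text{a.e. on }D_i .$$
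The conclusion of Proposition 6.3 thus fails for every $q_i$, so $\mathbf P^{\tilde f}$ is not finitary. ∎

**Example 6.4.** We verify Example 1.4, where $f=p\mathbf 1_{I\cup F}$. Here $\sigma(f)\ge\lambda(I)$ and $\sigma(1-f)=1$, so $\mathbf P^f$ is finitary if $\int f\le\lambda(I)$. Otherwise, take $\lambda(I)<\theta<\int f$. For each $q$, the points $t$ with $(t+\Gamma_q)\cap F=\emptyset$ form a dense open set. For such $t$, at most $q\lambda(I)+1$ of the values $f(t+\gamma)$ are nonzero. By Proposition 6.3, $\mathbf P^f$ is not finitary.

**Example 6.5.** Condition (1.1) is not necessary for an individual symbol. Let $\Theta_j\subset\mathbb T$ be a finite set that meets every arc of length $1/j$ and in which $\theta_1+\theta_2=\theta_3+\theta_4$ has only trivial solutions. Let $E_j$ be its $\epsilon_j$-neighborhood, where $\epsilon_j\downarrow0$ sufficiently fast, and put
$$f:=\tfrac14\exp\big(-\sup_j\epsilon_j^{-1}\mathbf 1_{E_j}\big).$$
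For any finite family $\mathcal O$ of nonempty open sets and all large $j$, the integrand in $J(f,\mathcal O)$ is at least $2\epsilon_j$ on $[1/(2\epsilon_j),1/\epsilon_j]$. Hence $\sigma(f)=0<\int f$.

Nevertheless, $\mathbf P^f$ is finitary. In the proof of Theorem 5.1, take $\mathcal O_k^-:=\{\mathbb T\}$ and $\mathcal O_k^+:=\{O\}$, where $O$ is an arc of length $1/3$. We need only check (5.1) for the plus sign. Let $A\in\mathcal I(O,C)$ and $x\in A$.

First, for all $m\ge m_0(C)$, the set $A$ has at most $0.4m$ points in any interval of length $m$. Indeed, in $L^2(O)$, each corresponding exponential has distance at least $1/C$ from the span of the others. Their Gram determinant is therefore at least $C^{-2m}$. If there were more than $0.4m$ points, then (2.3) and interlacing would bound it by $\delta^{0.05m}$, for any fixed $\delta\in(0,1)$ and large $m$.

Next, choose $m_j\ge j$ so large that every sequence $v(y)=\sum_{\theta\in\Theta_j}c_\theta e^{2\pi iy\theta}$ satisfies
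$$\operatorname{avg}|v|^4\le2.1\,(\operatorname{avg}|v|^2)^2$$
on every interval of length $m_j$. This is possible by compactness, because the limiting ratio is at most 2. For $j\ge m_0(C)$, the Cauchy–Schwarz inequality shows that $A$ carries at most a fraction $\sqrt{0.84}$ of $\sum|v|^2$ on each such interval.

Let $P_j$ be the projection onto sequences with spectrum within $2\epsilon_j$ of $\Theta_j$. Such a sequence $v$ has the form above with slowly varying coefficients. Freezing them on consecutive blocks of length $m_j$ changes $v$ by $O(|\Theta_j|m_j\epsilon_j)\|v\|_2$. So if $\epsilon_j$ is small enough, independently of $C$, then $\|\mathbf 1_AP_j\|\le0.99$ for $j\ge m_0(C)$.

It follows that $R:=\mathbf 1_A(I-P_j)\mathbf 1_A\ge1/64$ on $\ell^2(A)$. The sequence $(I-P_j)R^{-1}\delta_x$ agrees with $\delta_x$ on $A$ and has norm at most 8. Multiply it by $\sin(2\pi\epsilon_j(y-x))/(2\pi\epsilon_j(y-x))$. The product $u$ still agrees with $\delta_x$ on $A$, and
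$$\|u\|_2\le8,\qquad|\check u|^2\le32/\epsilon_j,\qquad\check u=0\text{ on }E_j.$$
For $2/\epsilon_{j-1}+3\le n<2/\epsilon_j+3$, we have $\{f<e^{-n/2}\}\subseteq\bigcup_{i\ge j}E_i$. For such $n$ and $j\ge m_0(C_k)$, Corollary 2.3 gives
$$\Psi_k^+(n)\le512e^{H_k-n/2}+192\,\epsilon_j^{-1}\sum_{i>j}\lambda(E_i).$$
This is summable once $\sum_j\epsilon_j^{-2}\sum_{i>j}\lambda(E_i)<\infty$, which we arrange by choosing the $\epsilon_j$ successively.

If instead $\Theta_j:=\Gamma_{j!}$, then $E_j$ is $\Gamma_q$-invariant for $j\ge q$. In that case, $\log f^{[q,1]}$ is not integrable for any $q$, and $\mathbf P^f$ is not finitary.

## §7. Phase Uniqueness and Quasi-Locality

Assume that $0<\int f<1$. Lyons and Steif (2003, Lemma 7.6 and Corollary 7.14) proved that $\mathbf P^f$ has phase uniqueness iff
$$|T|^2/\big(f(1-f)\big)\in L^1\quad\text{for some nonzero trigonometric polynomial }T.\tag{7.1}$$
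We show that distant boundary conditions then lose their effect even after conditioning on all the nearer sites. The process is **almost surely quasi-local** if $\mathbf P^f[\eta_0=1\mid\eta_y,\ y\ne0]$ has a version that is continuous at almost every configuration.

**Theorem 7.1.** *$\mathbf P^f$ is almost surely quasi-local iff it has phase uniqueness.*

The proof establishes an almost sure form of a duality due, under other hypotheses, to Shirai and Takahashi (2003) and Yoo (2007).

*Proof.* Necessity of phase uniqueness was noted by Lyons and Steif (2003, Question 9.8). Assume (7.1). Put $w:=f/(1-f)$, which is positive and finite a.e. Let $\mathcal J$ be the space of $u$ such that $\check u$ is $T$ times a trigonometric polynomial. With $\eta^\pm$ as in Section 5, define
$$R^\pm(\eta):=\inf\Big\{\int|\check u|^2w^{\pm1}:\ u\in\mathcal J,\ u(0)=1,\ \operatorname{supp}u\subseteq\eta^\pm\cup\{0\}\Big\}.$$
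These are upper semicontinuous functions of $\eta$ off 0. Competitors for $R^+$ and $R^-$ have inner product 1, so $R^+R^-\ge1$ whenever both are finite. We claim that a.s.
$$\frac1{1+R^-}\le\mathbf P^f[\eta_0=1\mid\eta_y,\ y\ne0]\le\frac{R^+}{1+R^+}.\tag{7.2}$$

Let $u$ compete for $R^-$, with support in $B_n$. Apply Lemma 2.2 at 0 with $v=su$, taking $h=\pm N$ on $\eta^\pm\cap B_n\setminus\{0\}$ and $h=0$ elsewhere. As $N\to\infty$, we get
$$\mathbf P^f\big[\eta_0=0\ \big|\ \eta|_{B_n\setminus\{0\}}\big]\le(1-s)^2+s^2\int|\check u|^2/w .$$
Minimizing over $s$ and letting $n\to\infty$ gives the first inequality in (7.2). The second follows by symmetry.

The left side of (7.2) is lower semicontinuous. The right side is upper semicontinuous and everywhere at least the left side, so it is continuous wherever the two agree. It remains to show that a.s. $R^\pm<\infty$ and $R^+R^-\le1$.

**Finiteness.** Modulo $\mathcal J$, the vectors $\delta_x$, $x\in B_n$, span a space of dimension $o(|B_n|)$. Since $\log|T|$ is integrable, (7.1) implies that $\log f$ is integrable. By Lyons and Steif (2003, Theorem 5.11), $\eta$ therefore dominates an i.i.d. set $\omega$ of positive density.

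Call $x\in\omega$ exceptional if $\delta_x$ is not, modulo $\mathcal J$, a linear combination of the other $\delta_y$, $y\in\omega$. The exceptional vectors are linearly independent modulo $\mathcal J$, so the exceptional sites have density 0. Since $\omega_0$ is independent of the rest of $\omega$, it follows that $R^+(\omega)<\infty$ a.s. Hence $R^+(\eta)<\infty$ a.s., and likewise $R^-(\eta)<\infty$ a.s.

**Duality.** Let $\mathcal J^\pm$ consist of the members of $\mathcal J$ supported in $\eta^\pm$. Let $X^\pm$ be the closure in $L^2(\mathbb T^d)$ of $\{w^{\pm1/2}\check u:u\in\mathcal J^\pm\}$. These two spaces are orthogonal.

The space $\mathcal J^+\cap\ell^2(B_n)$ has dimension at least $|\eta\cap B_n|-o(|B_n|)$. So the closure $Y$ of the transforms of $\mathcal J^+$ has $\dim Y\ge\int f$. Since $\sqrt{1-f}\,X^+$ and $\sqrt f\,Y$ have the same closure, (2.2) gives $\dim X^+\ge\int f$. Similarly, $\dim X^-\ge1-\int f$. Therefore $X^+\oplus X^-=L^2$ a.s.

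By symmetry, we may suppose that $0\notin\eta$. Let $u$ compete for $R^+$, and let $z\in X^-$ be the component of $w^{1/2}\check u$ orthogonal to $X^+$. Then $R^+\le\|z\|^2$. For $v\in\mathcal J^-$, we have
$$(w^{-1/2}\check v,z)=(v,u)=v(0).$$
As $R^-<\infty$, this shows that $z\ne0$. Choose $v_j\in\mathcal J^-$ with $w^{-1/2}\check v_j\to z$. Then $v_j(0)\to\|z\|^2$, and the competitors $v_j/v_j(0)$ give $R^-\le\|z\|^{-2}$. ∎

## §8. Open Questions

**Question 8.1.** Under (1.1), is $\mathbf P^f$ finitarily *isomorphic* to an i.i.d. process? This is not automatic for finitary factors (Gabor 2019). By Theorem 5.1 and Meyerovitch and Spinka (2022, Theorem 1.2), it is true of some joining of $\mathbf P^f$ with a process of arbitrarily small entropy.

**Question 8.2.** Which individual symbols that violate (1.1) give finitary processes? In particular, if $\mathbf P^{\mathbf 1_S}$ is finitary, must $S$ agree a.e. with a Jordan measurable set?

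## References

van den Berg, J. and Steif, J. E. (1999). On the existence and nonexistence of finitary codings for a class of random fields. *Ann. Probab.* **27**.

Bownik, M. and Speegle, D. (2006). The Feichtinger conjecture for wavelet frames, Gabor frames and frames of translates. *Canad. J. Math.* **58**.

Bufetov, A. I. (2012). Multiplicative functionals of determinantal processes. *Russian Math. Surveys* **67**.

Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.* **23**.

Gabor, U. (2019). On the failure of Ornstein theory in the finitary category. arXiv preprint.

Lyons, R. (2003). Determinantal probability measures. *Publ. Math. IHÉS* **98**.

Lyons, R. and Steif, J. E. (2003). Stationary determinantal processes: phase multiplicity, Bernoullicity, entropy, and domination. *Duke Math. J.* **120**.

Lyons, R. and Thom, A. (2016). Invariant coupling of determinantal measures on sofic groups. *Ergodic Theory Dynam. Systems* **36**.

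Marton, K. and Shields, P. C. (1994). The positive-divergence and blowing-up properties. *Israel J. Math.* **86**.

Meyerovitch, T. and Spinka, Y. (2022). Entropy-efficient finitary codings. arXiv:2201.06542.

Nam, D., Sly, A., and Zhang, L. (2022). Ising model on trees and factors of IID. *Comm. Math. Phys.* **389**.

Olevskii, A. and Ulanovskii, A. (2016). *Functions with Disconnected Spectrum.* Amer. Math. Soc.

OpenAI (2026). The free uniform spanning forest is a factor of IID. Preprint, github.com/openai/math.

Pemantle, R. and Peres, Y. (2014). Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. *Combin. Probab. Comput.* **23**.

Shirai, T. and Takahashi, Y. (2003). Random point fields associated with certain Fredholm determinants II. *Ann. Probab.* **31**.

Smorodinsky, M. (1992). Finitary isomorphism of $m$-dependent processes. *Contemp. Math.* **135**.

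Spinka, Y. (2020). Finitely dependent processes are finitary. *Ann. Probab.* **48**.

Tilli, P. (1998). A note on the spectral distribution of Toeplitz matrices. *Linear Multilinear Algebra* **45**.

Yoo, H. J. (2007). A variational principle in the dual pair of reproducing kernel Hilbert spaces and an application. *J. Stat. Phys.* **126**.
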